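\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Res}{Res}

\title{Characters on arbitrary short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

How long must an interval be before a non-principal character $\chi \pmod q$
is forced to oscillate on it? Granville and Soundararajan \cite{GS} guessed that
\[
\sum_{N<n\le N+x}\chi(n)\ll x^{1-1/\log\log q} \tag{1}
\]
uniformly in $N$ and $x$. For $N=0$ they showed, on the Generalized Riemann
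Hypothesis (GRH), that the sum is $o(x)$ once $\log x/\log\log q\to\infty$.
Any fixed zero-free half-plane suffices for that purpose, and one has recently
been announced in \cite{OAI}.

Away from the origin much less is known. Burgess \cite{Bu1,Bu2} obtained
cancellation for every $N$ when $q$ is prime and $x>q^{1/4+\epsilon}$. For
shorter intervals it is already hard to exclude the worst possibility, that
$\chi$ is constant, and GRH does not appear to help (see the discussion in
\cite{MSSX}). Shorter intervals are accessible for special moduli, such as the
smooth ones treated by Graham and Ringrose \cite{GR}.

One may instead discard a few moduli. Linnik \cite{Li} showed that the least
quadratic non-residue is below $q^{\epsilon}$ for almost all primes $q$.
Konyagin and Shparlinski \cite{KS} found a non-residue in any one prescribed
interval for almost all primes, and Munsch, Shparlinski, Sun and Xiao
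\cite{MSSX} obtained cancellation there. These results concern the Legendre
symbol, and the interval is chosen before the modulus. In this paper the modulus
comes first, and both the character and the interval are then arbitrary.

\begin{corA}
Let $A>0$. For all but $O_A(Q/(\log Q)^A)$ integers $q\le Q$, every
non-principal character $\pmod q$ takes at least two non-zero values on every
interval of length
\[
\exp\bigl(10\sqrt{\log q\log\log q}\,\bigr).
\]
In particular, the reduced residues in any such interval generate $(\Z/q\Z)^*$.
\end{corA}

Thus the conclusion holds for almost all integers, and also for almost all
primes. The method applies to polynomial arguments as well. There Burgess's
argument is unavailable, and completing the sum needs $x>q^{1/2}$.

\begin{corB}
Let $f\in\Z[t]$ be non-constant with no repeated root, and let $k$ be a prime
power. For almost all primes $q$, every interval of length
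$\exp((\log q)^{1/2+\epsilon})$ contains an $n$ for which $f(n)$ is a non-zero
$k$-th power $\pmod q$.
\end{corB}

These results fall short of (1). We do not show that the sums are $o(x)$, we do
not remove the exceptional moduli, and we do not produce primitive roots. What we
exclude is equality in the trivial bound, together with some related
degeneracies. Cochrane \cite{Co} has recently excluded such equality for
$\sum_{a\in A,\,b\in B}\chi(a+b)$, for every prime $q$ and all sets of size
$\gg q^{2/5}$. His method is unrelated to ours.

As in \cite{GS}, smooth numbers play the main part, but we use only that they lie
in a group with few generators. The resulting relations are the basis of
Dixon's factoring algorithm \cite{Di}. The observation that a growing list of
smooth numbers can seldom enlarge its span occurs in Pomerance's analysis of
index calculus \cite{Po}. It also occurs in the work of Bui, Pratt and Zaharescu
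\cite{BPZ} on square products from an interval. For polynomial arguments we pass
to a varying number field, as in the number field sieve \cite{BLP,LV}.

\section{Statement of results}

Throughout, $Q$ is a large integer, and
\[
L=\exp\bigl(\sqrt{\log Q\log\log Q}\,\bigr),\qquad
M=\exp\bigl(\sqrt{\log Q}\,\log\log Q\bigr).
\]
We begin with a result for general moduli and characters of any order.

\begin{theorem}
For all but at most $Q/L$ integers $q\in(Q,2Q]$, every non-principal character
$\pmod q$ takes at least two non-zero values on every interval of length
$L^{10}$. For intervals of length $Q^{\epsilon}$, with $0<\epsilon<1$ fixed, the
number of exceptional $q$ is at most $Q^{1-\epsilon+o(1)}$.
\end{theorem}

Corollary A follows on summing over dyadic ranges. When the order of the
character is a prime power we can prescribe the value.

\begin{theorem}
For all but at most $Q/L$ integers $q\in(Q,2Q]$ the following holds. If the order
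$k$ of $\chi\pmod q$ is a prime power, then $\chi$ takes every $k$-th root of
unity as a value on every interval of length $L^{10\sqrt k}$.
\end{theorem}

So intervals of length $Q^{\epsilon}$ suffice for all prime powers
$k\le \epsilon^2\log Q/(100\log\log Q)$.

We turn to polynomial arguments. Fix non-constant $f_1,\dots,f_s\in\Z[t]$ whose
product $F$ has no repeated root.

\begin{theorem}
There is a constant $C$, depending only on the $f_j$, such that the following
holds for all but at most $Q/M$ primes $q\in(Q,2Q]$. If
$\chi_1,\dots,\chi_s \pmod q$ are not all principal, then
$\chi_1(f_1(n))\cdots\chi_s(f_s(n))$ takes at least two non-zero values on every
interval of length $M^C$.
\end{theorem}

\begin{theorem}
Let $k_1,\dots,k_s$ be fixed powers of one prime. There is a constant $C$,
depending only on the $f_j$ and $k_j$, such that the following holds for all but
at most $Q/M$ primes $q\in(Q,2Q]$. If $\chi_j\pmod q$ has order $k_j$ and
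$\zeta_j^{k_j}=1$, then every interval of length $M^C$ contains an $n$ with
\[
\chi_j(f_j(n))=\zeta_j\qquad(1\le j\le s).
\]
\end{theorem}

Corollary B follows by taking $s=1$ and letting $k_1$ run over the divisors
of $k$.

\begin{remark}
The restriction to powers of one prime comes from Lemma 4.2, which is proved by
linear algebra modulo that prime. We know of no adequate substitute even for
characters of order $6$. This is why we say nothing about primitive roots.
\end{remark}

\section{The plan of attack}

Suppose that a non-empty periodic set of integers misses $x$ consecutive
integers. Moving to the left, we reach an element $N$ of the set such that none of
$N+1,\dots,N+x$ belongs to it. We call $N$ an \emph{edge} of the set. Each
exceptional modulus $q$ supplies an edge $N_q$. In Theorem 1, for example, $N_q$
is the place where a long run of equal values of $\chi$ is broken.

Take a smooth number $c$ and choose $b$ with $c\equiv bN_q\pmod q$. Then
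$\chi(c+bh)=\chi(b)\chi(N_q+h)$. So $\chi$ shows that $c$ is multiplicatively
independent, in a suitable sense, of the smooth numbers among the next $x$ terms of
the progression. Smooth numbers have few generators, so this can happen at only a
few places in any block of $x$ terms. Such pairs $(b,c)$ are therefore rare, for a
reason that does not involve $q$.

On the other hand, each exceptional $q$ produces a whole residue class of values
of $b$ for every smooth $c$. The following lemma shows that these classes cannot
overlap too much.

\begin{lemma}
Let $\cQ$ be a set of integers in $(Q,2Q]$, each having at most $D$ divisors.
Choose one residue class modulo each $q\in\cQ$, and put $B=4Q^2$. Then at least
$|\cQ|B/(64QD)$ integers $b\in[1,B]$ lie in one or more of these classes.
\end{lemma}

\begin{proof}
Let $\nu(b)$ be the number of classes containing $b$. Then
$\sum_b\nu(b)\ge|\cQ|B/(4Q)$. Since $[q,q']\le B$,
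\[
\sum_b\nu(b)^2\le\sum_{q,q'\in\cQ}\frac{2B}{[q,q']}
\le\frac{2B}{Q^2}\sum_{q\in\cQ}\sum_{e\mid q}e\cdot\frac{2Q}{e}
\le\frac{4|\cQ|BD}{Q}.
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Notice that we never need a given progression to contain a smooth number. The
smooth number is chosen first, and the progression is fitted to it.

In \S3 we count smooth numbers, and in \S4 we bound the number of places at which
independence can occur. Theorems 1 and 2 are proved in \S5. In \S6 we replace
$c+bt$ by a polynomial of the same degree as $F$, and prove Theorems 3 and 4.

\section{Smooth numbers}

\subsection*{3a. Rational integers}
We need smooth numbers that are coprime to the modulus. For this we divide the
primes into several classes.

\begin{lemma}
Let $(\log Q)^3\le y\le Q\le X\le 8Q^3$, and put $J=\lceil\log Q\rceil$ and
$r=\lfloor\pi(y)/J\rfloor$. If $\cP$ is a set of $r$ primes up to $y$, then at
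least
\[
\frac Xy\exp\Bigl(-(6+o(1))\frac{(\log L)^2}{\log y}\Bigr)
\]
positive integers up to $X$ have all their prime factors in $\cP$.
\end{lemma}

\begin{proof}
Put $u=\lfloor\log X/\log y\rfloor$. We have $r\ge y/(4\log y\log Q)$ and
$1\le u\le4\log Q/\log y$. Hence the number of products of $u$ primes from $\cP$
is
\[
\binom{r+u-1}{u}\ge\Bigl(\frac ru\Bigr)^u\ge\frac{y^u}{(4\log Q)^{2u}}.
\]
Now use $y^u\ge X/y$ and $u\le(3+o(1))\log Q/\log y$.
\end{proof}

\subsection*{3b. Algebraic integers in small boxes}
This subsection is needed only for Theorems 3 and 4. Let $d=\deg F$. The algebra
$\Q[t]/(F)$ is a product of number fields; let $\cO$ be the product of their
rings of integers. Then $\cO$ is a lattice in $V=\mathbb R[t]/(F)$. We identify
$V$ with the real polynomials of degree less than $d$, and write $\|v\|$ for the
largest absolute value of a coefficient. Since $V$ is a product of copies of
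$\mathbb R$ and $\mathbb C$, the maps $\exp$ and $\log$ are inverse
diffeomorphisms between neighbourhoods of $0$ and $1$ in $V$. We call
$\rho\in\cO$ \emph{$y$-smooth} if its norm is non-zero and has no prime factor
exceeding $y$.

We shall need smooth elements in boxes whose relative size is an arbitrary fixed
negative power of $y$. We first show that a bounded number of small factors can
be aimed with this accuracy.

\begin{lemma}
Fix an integer $E\ge1$ and a sufficiently small $\eta>0$. There are an integer
$m$ and a number $\delta\in(0,\eta)$ with the following property. If $Y$ is large,
$1/\delta\le Z\le Y^E$ and $\|z\|\le\delta$, then there are $\gg Y^{md}Z^{-d}$
tuples $(\alpha_1,\dots,\alpha_m)\in\cO^m$ with
\[
\alpha_i=Y\exp(v_i),\qquad\|v_i\|\le\eta,\qquad\|v_1+\dots+v_m-z\|\le1/Z.
\]
\end{lemma}

\begin{proof}
Let $w\ge0$ be smooth and supported in $\|v\|\le\eta$, with $w(0)>0$. Let $\mu$
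be the measure giving mass $Y^{-d}w(v)$ to each $v$ with $Y\exp(v)\in\cO$. For a
linear form $\xi$ on $V$ put $\hat\mu(\xi)=\int e(\xi(v))\,d\mu(v)$, so that
$\hat\mu(\xi)\ll1$. Comparing a Riemann sum with its integral gives
\begin{equation}
\hat\mu(\xi)=\hat w_1(\xi)+O(Y^{-1/2})\qquad(\|\xi\|\le Y^{1/2}).
\end{equation}
Here $w_1$ is $w$ multiplied by the Jacobian of $\exp$ and divided by the
covolume of $\cO$.

We claim that, with $\kappa=2^{-E-3}$,
\begin{equation}
\hat\mu(\xi)\ll Y^{-\kappa}\qquad(Y^{1/2}\le\|\xi\|\le Y^{E+1}).
\end{equation}
Choose an integer $j\in[2,E+2]$ for which $\lambda=\|\xi\|Y^{-j}$ lies in
$[Y^{-3/2},Y^{-1/2}]$. The $j$-th powers of the elements of $\cO$ span $V$, as one
sees by differencing $(n+\beta)^j$ repeatedly in $n$. Hence
$|\xi(\beta^j)|\gg\|\xi\|$ for some $\beta$ in a fixed finite subset of $\cO$.

Along a line $\alpha=\alpha_0+n\beta$, the phase $\Phi(n)=\xi(\log(\alpha/Y))$
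satisfies
\[
|\Phi^{(j)}(n)|=(j-1)!\,|\xi(\beta^j\alpha^{-j})|\asymp\lambda ,
\]
provided that $\alpha/Y$ lies in a small fixed convex neighbourhood $U$ of $1$.
We take $\eta$ so small that $\exp(v)\in U$ whenever $\|v\|\le\eta$. By van der
Corput's $j$-th derivative estimate \cite[Theorem 5.13]{Ti}, the sum of
$e(\Phi(n))$ over any segment of this line inside $YU$ is
\[
\ll Y\lambda^{1/(2^j-2)}+Y^{1-2^{2-j}}\lambda^{-1/(2^j-2)}\ll Y^{1-\kappa}.
\]
There are $O(Y^{d-1})$ cosets of $\Z\beta$ in $\cO$ that meet $YU$. Partial
summation along each of them gives (3.2).

Let $\phi\ge0$ be smooth and supported in $\|v\|\le1$, with integral $1$, and put
$\phi_Z(v)=Z^d\phi(Zv)$. Choose $m>(E+1)d/\kappa$. By Fourier inversion,
\[
\bigl|\mu^{*m}*\phi_Z(z)-w_1^{*m}*\phi_Z(z)\bigr|
\le\int|\hat\mu(\xi)^m-\hat w_1(\xi)^m|\,|\hat\phi(\xi/Z)|\,d\xi .
\]
Since $\hat w_1$ decays rapidly, (3.1) shows that the range $\|\xi\|\le Y^{1/2}$
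contributes $O(Y^{-1/2}+Y^{(d-m)/2})$. The range in (3.2) contributes
$O(Y^{(E+1)d-m\kappa})+o(1)$. In the remaining range $\|\xi\|\ge YZ$, and the
rapid decay of $\hat\phi$ gives $o(1)$. So the whole integral is $o(1)$.

Now $w_1^{*m}(v)\gg1$ for $\|v\|\le2\delta$, if $\delta$ is small. Therefore
$\mu^{*m}*\phi_Z(z)\gg1$. Each tuple contributes $O(Z^dY^{-md})$ to this quantity,
and the lemma follows.
\end{proof}

\begin{proposition}
There is a constant $C_1$, depending only on $F$, such that for each fixed integer
$E\ge1$ the following holds with some $\delta_1>0$. Let $u$ be a sufficiently
large integer with $u\le\log Y$, and let $X=Y^u$ and $1\le Z\le Y^E$. If
$\rho_0\in V$ and $\|\rho_0-X\|\le\delta_1X$, then at least
\[
\Bigl(\frac XZ\Bigr)^d\,\frac1Y\exp\bigl(-C_1u(\log\log Y)^2\bigr)
\]
elements $\rho\in\cO$ with $\|\rho-\rho_0\|\le X/Z$ are $Y^{d+1}$-smooth.
\end{proposition}

\begin{proof}
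Take $\eta,m,\delta$ from Lemma 3.2, with $E+1$ in place of $E$. Call
$\alpha=Y\exp(v)\in\cO$ a \emph{block} if $\|v\|\le\eta$. A block has norm
$\asymp Y^d$, so any product of blocks is $Y^{d+1}$-smooth. If $\eta$ is small then
distinct blocks generate distinct ideals, because $1$ is isolated in $\cO$.

Let $\mathcal A$ be the set of blocks with $\|v\|\le\delta/(2u)$, so that
$|\mathcal A|\asymp(\delta Y/u)^d$. Let $\Omega(\alpha)$ count the prime ideal
factors of $\alpha$ with multiplicity. As the norm of a block is at most
$Y^{d+1}$,
\[
\Omega(\alpha)\ll_d1+\#\{\mathfrak p^a\mid\alpha:\ N\mathfrak p^a\le Y^{1/2}\}.
\]
The set $\mathcal A$ lies in a cube of comparable volume whose side exceeds
$Y^{2/3}$. So an ideal $\mathfrak a$ of norm at most $Y^{1/2}$ contains
$O_F(|\mathcal A|/N\mathfrak a)$ elements of $\mathcal A$. It follows that at least
half of these elements satisfy $\Omega(\alpha)\le C_0\log\log Y$, where $C_0$
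depends only on $F$.

Choose $\alpha_1,\dots,\alpha_{u-m}$ from this half, and put
\[
z=\log(\rho_0/X)-v_1-\dots-v_{u-m}.
\]
If $\delta_1$ is small then $\|z\|\le\delta$. Choose the last $m$ blocks by
Lemma 3.2, with $Z$ replaced by a large constant multiple of itself. The product
$\rho=\alpha_1\cdots\alpha_u$ then satisfies $\|\rho-\rho_0\|\le X/Z$. Since
$u\le\log Y$, the number of tuples so obtained is at least
\[
(X/Z)^d\exp(-2du\log\log Y).
\]

It remains to bound the number of tuples with a given product $\rho$. Put
$W=C_0u\log\log Y$. The product of the first $u-m$ blocks has at most $W$ prime
ideal factors, and that of the last $m$ has norm $Y^{O(1)}$. Hence $(\rho)$ has at
most $2^WY^{o(1)}$ ideal divisors. Once the ideal generated by the product of the
last $m$ blocks has been chosen, there are at most $Y^{o(1)}$ possibilities for
those blocks, and at most $u^W$ for the others. The multiplicity is thus at most
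$(2u)^WY^{o(1)}$, and the result follows.
\end{proof}

\section{Triangular systems}

In this section $\gamma_1,\dots,\gamma_T$ are elements of an abelian group
$\Gamma$, and each is separated from all the later ones by some homomorphism. We
need two versions of this, according to which side of the separation is an
equality.

\begin{lemma}
Suppose that for each $i$ there are a homomorphism
$\psi_i:\Gamma\to\mathbb C^*$ and a number $\zeta_i\in\mathbb C^*$ with
\[
\psi_i(\gamma_i)\ne\zeta_i,\qquad\psi_i(\gamma_j)=\zeta_i\quad(j>i).
\]
Then the $2^T$ pairs $\bigl(|I|,\prod_{i\in I}\gamma_i\bigr)$, with
$I\subset\{1,\dots,T\}$, are distinct.
\end{lemma}

\begin{proof}
Suppose that two different sets give the same pair. Removing common elements, we
may assume that they are disjoint and of the same size $n\ge1$. Let $i$ be the
least element of their union. Applying $\psi_i$ gives
$\psi_i(\gamma_i)\zeta_i^{n-1}=\zeta_i^n$, a contradiction.
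\end{proof}

The second version uses the binomial coefficient device of Frankl and Wilson
\cite{FW}.

\begin{lemma}
Suppose that $\Gamma$ is generated by $r$ elements. Let $k_1,\dots,k_s$ be powers
of a prime $\ell$, and put $G=\bigoplus_n\Z/k_n\Z$ and $K=\sum_n(k_n-1)$. Suppose
that for each $i$ there are a homomorphism $\psi_i:\Gamma\to G$ and an element
$a_i\in G$ with
\[
\psi_i(\gamma_i)=a_i,\qquad\psi_i(\gamma_j)\ne a_i\quad(j>i).
\]
Then $T\le(r+1)^K$.
\end{lemma}

\begin{proof}
Lifting through a surjection $\Z^r\to\Gamma$, we may assume that $\Gamma=\Z^r$.
Represent the coordinates of $\psi_i$ by integral linear forms $\lambda_{i,n}$,
and those of $a_i$ by integers $a_{i,n}$.

If $k$ is a power of $\ell$, then $\binom{h-1}{k-1}\pmod\ell$ has period $k$ in
$h$. It is therefore $1$ when $k\mid h$, and $0$ otherwise. Put
\[
P_i(v)=\prod_{n=1}^s\binom{\lambda_{i,n}(v)-a_{i,n}-1}{k_n-1}.
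\]
Modulo $\ell$, the matrix $(P_i(\gamma_j))$ is triangular with ones on the
diagonal, so it has rank $T$.

Each $P_i$ is an integer-valued polynomial of degree at most $K$. It is therefore
an integral combination of the polynomials
$\binom{v_1}{e_1}\cdots\binom{v_r}{e_r}$ with $e_1+\dots+e_r\le K$. Hence
$T\le\binom{r+K}{K}\le(r+1)^K$.
\end{proof}

\section{General moduli: Proofs of Theorems 1 and 2}

Let $x\le2Q$ be a positive integer; longer intervals contain a full period. We
distinguish two kinds of exceptional modulus.
\begin{itemize}
\item We say that $q$ is of \emph{type I} if some non-principal $\chi\pmod q$
takes values only in $\{0,\zeta\}$ on $x$ consecutive integers, for some
$\zeta\ne0$. In this case let $N_q$ be an edge of
$\{n:\chi(n)\notin\{0,\zeta\}\}$.
\item Given a prime power $k$, we say that $q$ is of \emph{type II} if some
$\chi\pmod q$ of order $k$ omits a $k$-th root of unity $\zeta$ on $x$ consecutive
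integers. In this case let $N_q$ be an edge of $\{n:\chi(n)=\zeta\}$.
\end{itemize}
Both sets are non-empty, and in both cases $(N_q,q)=1$.

\begin{proposition}
Let $(\log Q)^3\le y\le Q$. Put $T_0=y$ for type I, and $T_0=y^{k-1}$ for type II.
The number of $q\in(Q,2Q]$ of the given type having at most $D$ divisors is
\[
\ll\frac{QD\,T_0\,y\log Q}{x}\exp\Bigl((6+o(1))\frac{(\log L)^2}{\log y}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $B=4Q^2$ and $X=Bx$. With $J$ and $r$ as in Lemma 3.1, choose $J$ disjoint
sets of $r$ primes up to $y$. Every $q\le2Q$ has fewer than $J$ distinct prime
factors. So for one of these sets, say $\cP$, a proportion at least $1/J$ of our
moduli have no prime factor in $\cP$. Let $\cQ$ be the set of such moduli. Let
$\mathcal S$ be the set of positive integers up to $X$ composed of primes from
$\cP$.

Call a pair $(b,c)$ \emph{marked} if $1\le b\le B$, $c\in\mathcal S$, and
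$c\equiv bN_q\pmod q$ for some $q\in\cQ$. Applying Lemma 2.1 for each $c$, we find
that the number of marked pairs is at least
\begin{equation}
|\mathcal S|\,\frac{|\cQ|B}{64QD}.
\end{equation}

For an upper bound, fix $b$. The integers in $[1,X]$ may be split into at most
$b\lceil X/(bx)\rceil\le2B$ progressions, each with common difference $b$ and at
most $x$ terms. Suppose that $c_1<\dots<c_T$ lie in one of these progressions, and
that each $(b,c_i)$ is marked. We claim that $T\le T_0$.

Fix $i$, and let $q$ be a modulus marking $(b,c_i)$, with character $\chi$ and
value $\zeta$. All the $c_j$ are coprime to $q$, and hence so is $b$. For $j>i$ we
have $c_j=c_i+bh$ with $1\le h<x$, so that
\[
\chi(c_i)=\chi(b)\chi(N_q),\qquad\chi(c_j)=\chi(b)\chi(N_q+h)\ne0.
\]
Let $\Gamma\subset\Q^*$ be the group generated by $\cP$, and regard $\chi$ as a
homomorphism on $\Gamma$. By the definition of an edge, $\chi$ and the value
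$\chi(b)\zeta$ separate $c_i$ from the later $c_j$. They do so as in Lemma 4.1 for
type I, and as in Lemma 4.2 for type II.

For type II we obtain $T\le(r+1)^{k-1}\le T_0$ at once. For type I, suppose that
$T\ge y$. Discarding some terms, we may take $T=\lceil y\rceil$. Each prime occurs
to a power at most $2T\log X$ in a product of distinct $c_i$, so Lemma 4.1 gives
\[
2^T\le(1+2T\log X)^{r+1}.
\]
The logarithm of the right side is $O(r\log y)=O(y/\log Q)$, which is impossible.
This proves the claim.

There are therefore at most $2B^2T_0=2BXT_0/x$ marked pairs. Comparing with (5.1)
gives
\[
|\cQ|\le\frac{128\,QD\,T_0}{x}\cdot\frac{X}{|\mathcal S|},
\]
and the proposition follows from Lemma 3.1.
\end{proof}

We note that $O(QL^{-3/2}\log Q)$ integers $q\le2Q$ have more than $L^{3/2}$
divisors.

\begin{proof}[Proof of Theorem 1]
Take $y=L^2$. The bound in Proposition 5.1 for type I becomes $QDL^{7+o(1)}/x$.
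The first assertion follows with $D=L^{3/2}$ and $x=\lfloor L^{10}\rfloor$. For the
second, take $x=\lfloor Q^\epsilon\rfloor$, and recall that every $q\le2Q$ has at
most $Q^{o(1)}$ divisors.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $x=\lfloor L^{10\sqrt k}\rfloor$. We may assume that $x\le2Q$, so that
$k\le\log Q/(9\log\log Q)$. Then $y=L^{1/\sqrt k}$ is at least $(\log Q)^3$, and
$T_0y=L^{\sqrt k}$. With $D=L^{3/2}$, the bound for type II is
\[
QL^{3/2-(3-o(1))\sqrt k}\le Q/L^2,
\]
uniformly for $k\ge2$. We sum this over the fewer than $\log Q$ values of $k$, and
add the moduli with more than $D$ divisors.
\end{proof}

\section{Polynomial arguments: Proofs of Theorems 3 and 4}

We prove the two theorems together. Let $C$ be a large constant, and put
\[
x=\lfloor M^C\rfloor,\quad B=4Q^2,\quad X=Bx^d,\quad
u=\Bigl\lfloor\frac{\sqrt{\log Q}}{\log\log Q}\Bigr\rfloor,\quad
Y=X^{1/u},\quad y=Y^{d+1}.
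\]
Then $Y=M^{2+o(1)}$, and in particular $y<Q$. Implied constants may depend on $C$,
but the exponent $C_2$ below will not.

Let $\cQ$ be the set of exceptional primes in $(Q,2Q]$. We use Weil's bound in the
following form (see \cite[Theorem 11.23]{IK}). If $q$ divides neither the leading
coefficient nor the discriminant of $F$, and the $\chi_j$ are not all principal,
then
\[
\Bigl|\sum_{n\bmod q}\prod_j\chi_j(f_j(n))\Bigr|\le d\sqrt q.
\]
So in Theorem 3 the product takes at least two non-zero values in a full period.
In Theorem 4, by orthogonality, every pattern occurs in a full period. Thus each
$q\in\cQ$ has an edge $N_q$, of the set
\[
\Bigl\{n:\prod_j\chi_j(f_j(n))\notin\{0,\zeta\}\Bigr\}
\qquad\text{or}\qquad
\{n:\chi_j(f_j(n))=\zeta_j\text{ for all }j\},
\]
respectively. Here $\zeta\neq0$, and in either case $q\nmid F(N_q)$.

\subsection*{6a. Many marked pairs}
Apply Proposition 3.3 with $Z=x^d$ and $E=\lceil Cd\rceil$. Consider the box of
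those $\rho\in V$ for which the coefficient of $t^j$ in $\rho-X$ is at most
$\delta_1Xx^{-j}$ in absolute value, for each $0\le j<d$. It contains
$\gg Z^dx^{-d(d-1)/2}$ disjoint cubes of side $2X/Z$. Hence it contains a set
$\mathcal S$ of $y$-smooth elements of $\cO$ with
\begin{equation}
|\mathcal S|\ge X^dx^{-d(d-1)/2}M^{-C_2},
\end{equation}
where $C_2$ depends only on $F$.

Fix a positive integer $\Delta$ such that every element of $\Delta\cO$ has integer
coefficients. For $\rho\in\mathcal S$ and $1\le b\le B$ put
\[
g(t)=\Delta\rho(t)+bF(t).
\]
These polynomials are distinct and have degree $d$. If $a$ is the leading
coefficient of $F$, then $\Res(F,g)=(a\Delta)^dN(\rho)$. This is non-zero and has no
prime factor exceeding $y$.

The coefficient of $t^j$ in $g(t)$ is $O(Xx^{-j})$ for $0\le j\le d$, and the same
is true of $g(t+h)$ for $0\le h<x$. So all these translates lie in a set
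$\mathcal G$ of integer polynomials of degree $d$, with coefficients $O(X)$, where
\begin{equation}
|\mathcal G|\ll BX^dx^{-d(d-1)/2}.
\end{equation}

Call a pair $(G,h)$, with $G\in\mathcal G$ and $0\le h<x$, \emph{marked} if
\begin{enumerate}
\item[(i)] $\Res(F(t+h),G(t))$ is non-zero and has no prime factor exceeding $y$;
and
\item[(ii)] $G(N_q-h)\equiv0\pmod q$ for some $q\in\cQ$.
\end{enumerate}
For given $\rho$ and $q$, the condition $g(N_q)\equiv0\pmod q$ determines one
residue class for $b$. When it holds, $(g(t+h),h)$ is marked for every $0\le h<x$,
because the resultant is unchanged when both polynomials are translated. By
Lemma 2.1, the number of marked pairs is therefore at least
\begin{equation}
x\,|\mathcal S|\,\frac{|\cQ|B}{128\,Q}.
\end{equation}

\subsection*{6b. Few marked pairs for each polynomial}
Fix $G\in\mathcal G$, and suppose that $(G,h_i)$ is marked for $h_1<\dots<h_T$. We
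show that $T\le y^2$ in Theorem 3, and that $T\le y^K$ in Theorem 4, where
$K=\sum_j(k_j-1)$.

Let $S$ consist of the primes up to $y$ and those dividing the leading coefficient
$g_d$ of $G$. Then $|S|\ll y/\log y$. Each root $\theta$ of $G$ is integral away
from $S$, and
\[
\Res(F(t+h_i),G(t))=\pm g_d^{\,d}\prod_\theta F(\theta+h_i).
\]
By (i), each $f_j(\theta+h_i)$ is therefore an $S$-unit of $\Q(\theta)$. Let
\[
\gamma_i=\bigl(f_j(\theta+h_i)\bigr)_{j,\theta},
\]
and let $\Gamma$ be the group that these vectors generate under multiplication. By
the $S$-unit theorem, $\Gamma$ lies in an abelian group with at most
$sd^2(|S|+1)$ generators. So $\Gamma$ itself is generated by $r$ elements, where
$r+1\le y$.

Fix $i$, and let $q$ be given by (ii) for $h_i$. Since $q>y$, condition (i) shows
that $G$ is not identically zero modulo $q$. Fix a valuation of $\overline\Q$ above
$q$. The polynomial $G(t+N_q-h_i)$ has constant term divisible by $q$, and content
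prime to $q$. Its Newton polygon shows that some root $\theta$ of $G$ is integral
at this valuation, with residue $N_q-h_i$. For every $l$, the residue of
$f_j(\theta+h_l)$ is then
\[
f_j(N_q+h_l-h_i)\in\mathbb F_q .
\]
This is non-zero. Otherwise $F(t+h_l)$ and $G(t)$ would have a common root modulo
$q$, contrary to (i).

Reducing the coordinates that belong to this root thus defines a homomorphism
$\Gamma\to(\mathbb F_q^*)^s$. Compose it with the characters $\chi_j$ attached to
$q$, taking their product in Theorem 3. Since $N_q$ is an edge, and
$1\le h_l-h_i<x$ for $l>i$, we obtain the hypotheses of Lemma 4.1 in Theorem 3, and
those of Lemma 4.2 in Theorem 4. In the second case $T\le y^K$, as claimed.

In the first case suppose that $T\ge y^2$, and discard terms so that
$T=\lceil y^2\rceil$. Each $f_j(\theta+h_i)$ has degree at most $d$ and logarithmic
height $O(\log Q)$. Let $\beta$ be one coordinate of a product of distinct
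$\gamma_i$. Consider the following integers:
\begin{itemize}
\item the valuations of $\beta$ at the prime ideals above $S$;
\item the integer parts of $\log|\sigma\beta|$, as $\sigma$ runs over the complex
embeddings of $\Q(\theta)$.
\end{itemize}
There are at most $d(|S|+1)$ of them, and each is $O(T\log Q)$. They determine
$\beta$ up to $O_d(1)$ possibilities. Indeed, the ratio of two candidates is an
algebraic integer of degree at most $d$, all of whose conjugates have modulus at
most $e$. Lemma 4.1 now gives
\[
T\ll|S|\log(T\log Q)\ll y,
\]
which is a contradiction.

\subsection*{6c. Completion of the proof}
Put $K=2$ in the case of Theorem 3. By \S6b there are at most $|\mathcal G|y^K$
marked pairs. Comparing this with (6.3), and using (6.1) and (6.2), we obtain
\[
|\cQ|\ll\frac{Q\,y^KM^{C_2}}{x}=Q\,M^{2K(d+1)+C_2-C+o(1)}.
\]
Theorems 3 and 4 follow on taking $C=2K(d+1)+C_2+2$. \qed

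\end{document}
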